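\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{thn}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the link condition for CUB simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haettel proved that a simplicial complex with totally or cyclically ordered simplices, with its standard polyhedral metric, locally has a unique convex geodesic bicombing (is locally CUB) exactly when it is locally a lattice. We give a short and self-contained proof.

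An explicit formula presents the cone over a vertex star as a $1$-Lipschitz retract of a convex subset of $\ell^\infty$, whose points are functions with boundedly many values. A single estimate shows that every such retract is CUB. The converse is read off from midpoints. The same method applies to Garside flag complexes.
\end{abstract}

\maketitle

\section*{Introduction}

Gromov's link condition \cite{Gro} turns nonpositive curvature of a cube complex into a combinatorial test on the links of its vertices. Haettel \cite{Hae} found a counterpart for simplicial complexes. The vertices of each simplex carry a cyclic order (type A) or a total order (type C), and this order determines a polyhedral norm. The role of the CAT(0) property is played by the existence of a unique convex geodesic bicombing, which he calls the CUB property. Informally, his result is the following.

\begin{thn}[Link condition, \cite{Hae}]
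In both types, a simplicial complex is locally CUB precisely when the stars of its vertices satisfy a lattice condition.
\end{thn}

The exact statements are Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} below, lettered as in \cite{Hae}. They apply to Euclidean buildings, Garside groups, some Artin complexes and the Kakimizu complex, among others \cite[Section~9]{Hae}.

\medskip

The original proof, which is the only one we know, takes from \cite{Hae24} the injectivity of orthoscheme complexes of graded lattices and the existence of a convex bicombing. The latter rests on work of Basso \cite{Bas}. Uniqueness comes from a theorem of Descombes and Lang \cite{DL}, which requires finite combinatorial dimension. In type A, this finiteness is obtained by enlarging the lattice until geodesics extend, and then counting horofunctions. A further construction removes the grading.

We replace these steps by one elementary statement, Theorem~\ref{thm:retract}:
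\begin{quote}
\emph{A $1$-Lipschitz retract of a closed convex subset of $\ell^\infty(I)$ is CUB, provided that its points, as functions on $I$, take a locally bounded number of values.}
\end{quote}
Existence and uniqueness both follow from the same estimate, Lemma~\ref{lem:key}. To apply the theorem, we view a point near a vertex as a filtration $s\mapsto p(s)$ with values in the star of that vertex. The lattice condition is what makes sense of the retraction
\[ r(g)(s)=\bigvee\{a \mid g(a)>s\}. \]
No grading is needed, and we use neither injective hulls, combinatorial dimension nor horofunctions. The proofs quote nothing beyond textbook facts, such as the contraction principle. In both types, the necessity of the link condition is obtained from a hypothesis weaker than the existence of a local conical bicombing.

\medskip

Several ideas have earlier sources. Straight geodesics are due to Descombes and Lang, and Lemma~\ref{lem:key} is a quantitative version of their four-point argument \cite[Propositions~4.2 and~4.3]{DL}, with a count of values in place of combinatorial dimension. Producing conical bicombings by retracting segments is a device from \cite{Lan,DL}. Improving them through discrete geodesics, and continuing geodesics from one endpoint to a nearby one, go back to \cite{AB}; see also \cite{DL,Bas,Mie}. Our space of filtrations is a variant of the affine version of a lattice from \cite{Hae24}, where injectivity is also derived from joins. Its coordinates imitate the norms of Goldman and Iwahori \cite{GI}. Lemma~\ref{lem:garside} is the greedy normal form argument of Garside theory \cite{Deh}. In the graded case it is essentially \cite[Theorem~1.3]{HH}, which is based on \cite{Bes}.

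\medskip

Sections~\ref{sec:cub} and~\ref{sec:norms} fix the definitions, and Section~\ref{sec:statements} states the results. The theorem on retracts is proved in Section~\ref{sec:retracts}, and the retractions are built in Section~\ref{sec:cones}. Section~\ref{sec:proof} deduces the link conditions in types A and C. Section~\ref{sec:garside} treats Garside flag complexes.

\section{Bicombings and CUB spaces}\label{sec:cub}

A \emph{convex bicombing} on a metric space $Y$ assigns to all $x,y\in Y$ a constant speed geodesic $\sigma_{xy}:[0,1]\to Y$ from $x$ to $y$, in such a way that:
\begin{itemize}
\item $\sigma_{yx}(t)=\sigma_{xy}(1-t)$ (reversibility);
\item $\sigma_{xy}(st)=\sigma_{xz}(s)$, where $z=\sigma_{xy}(t)$ (consistency);
\item every function $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is convex.
\end{itemize}
A subset is \emph{$\sigma$-convex} if it contains $\sigma_{xy}$ whenever it contains $x$ and $y$. Balls are $\sigma$-convex.

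\begin{defi}
The space $Y$ is \emph{CUB} if $Y$ and each of its balls have exactly one convex bicombing. It is \emph{injective} if it is geodesic and every family of pairwise intersecting closed balls has a common point. It is \emph{locally} CUB, or \emph{locally} injective, if every point has a neighbourhood with that property for the induced metric.
\end{defi}

Closed balls in injective spaces are injective, and so are $\ell^\infty$ products of two injective spaces. We will also use a much weaker property, modelled on the Doss expectation (see \cite{Bas}).

\begin{defi}
A \emph{mean} of $p,q\in Y$ is a point $z\in Y$ such that
\[ d(z,w)\leq\tfrac12\bigl(d(p,w)+d(q,w)\bigr)\quad\text{for all } w\in Y. \]
We say that $Y$ \emph{has means} if every pair of points has one.
\end{defi}

If $\sigma$ is a convex, or merely conical, bicombing, then $\sigma_{pq}(\frac12)$ is a mean. Injective spaces have means too, because the closed balls with centre $w$ and radius $\frac12(d(p,w)+d(q,w))$ intersect pairwise.

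\section{Norms on simplicial complexes}\label{sec:norms}

A simplicial complex has \emph{ordered simplices} (type C) if the vertices of each simplex are totally ordered, compatibly with passing to faces. Complexes with \emph{cyclically ordered simplices} (type A) are defined in the same way.

List the vertices $v_0,\dots,v_n$ of a simplex in order, starting anywhere in type A. Give the point $\sum\lambda_jv_j$ the coordinates
\[ u_i=\lambda_i+\dots+\lambda_n,\qquad 1\leq i\leq n. \]
Write $\osc$ for the supremum minus the infimum of a family of numbers. The \emph{standard $\ell^\infty$ norm}, used in type C, and the \emph{standard polyhedral norm}, used in type A, are
\[ \|u\|_C=\max_i|u_i|\qquad\text{and}\qquad \|u\|_A=\osc(u_1,\dots,u_n,0). \]
The second norm measures the largest change in the total weight of a cyclic interval of vertices, so it does not depend on the choice of $v_0$. These are the norms of \cite[Section~3]{Hae}.

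A \emph{string} is a finite concatenation of affine segments, each contained in a cell. The distance between two points is the infimum of the lengths of the strings joining them. In particular, a map which is $c$-Lipschitz on each cell is $c$-Lipschitz. For instance, the weight $\lambda_v$ of a vertex $v$ is $2$-Lipschitz.

\section{Statements of the link conditions}\label{sec:statements}

\subsection{Lattices and bowties}

Two elements $a,b$ of a poset are \emph{compatible} if they have a common upper bound. Otherwise we write $a\perp b$. The poset is \emph{flag} if any three pairwise compatible elements have a common upper bound. A \emph{bowtie} (see \cite{BM}) consists of elements $a,a'<b,b'$ for which no $c$ satisfies $a,a'\leq c\leq b,b'$. In a bowtie, $a,a'$ are incomparable, and so are $b,b'$.

\begin{lem}\label{lem:joins}
Let $P$ be a poset with a minimum and with chains of bounded length. Then $P$ is a meet-semilattice if and only if it has no bowtie. If $P$ has no bowtie and is flag, then every set of pairwise compatible elements has a join, which is the join of a finite subset.
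\end{lem}

\begin{proof}
In a meet-semilattice, $c=b\wedge b'$ excludes any bowtie. Suppose that there is no bowtie. Then two elements cannot have two distinct maximal lower bounds, or two distinct minimal upper bounds. So meets exist, and compatible pairs have joins.

If $P$ is also flag and $a,b,c$ are pairwise compatible, then $a\vee b$ is compatible with $c$. By induction, finite sets of pairwise compatible elements have joins. For an infinite set, take a maximal element among the joins of its finite subsets.
\end{proof}

Let $X$ be a flag simplicial complex, and let $\St(x)$ consist of a vertex $x$ and its neighbours. In type C, the order of the edges is a relation on $\St(x)$. In type A, we declare $x$ to be the minimum, and set $y<z$ when $(x,y,z)$ is a positively ordered triangle. In either type, $X$ is a \emph{local poset} if this relation is a partial order for every $x$. The simplices containing $x$ are then the chains of $\St(x)$ containing $x$. We call $X$ \emph{locally finite-dimensional} if, for each $x$, these simplices have bounded dimension.

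\subsection{Type A}

\begin{mthm}\label{thm:A}
Let $X$ be a locally finite-dimensional flag complex with cyclically ordered simplices, and assume that it is a local poset. For the standard polyhedral metric, the following are equivalent.
\begin{enumerate}
\item For every vertex $x$, the poset $\St(x)$ is a meet-semilattice.
\item $X$ is locally CUB.
\item Every vertex has a neighbourhood which has means.
\end{enumerate}
\end{mthm}

\subsection{Type C}

\begin{mthm}\label{thm:B}
Let $X$ be a locally finite-dimensional flag complex with ordered simplices, and assume that it is a local poset. For the standard $\ell^\infty$ metric, the following are equivalent.
\begin{enumerate}
\item For every vertex $x$, the poset $\St(x)$ has no bowtie, and both $\St(x)$ and its opposite are flag.
\item $X$ is locally CUB.
\item $X$ is locally injective.
\item Every vertex has a neighbourhood which has means.
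\end{enumerate}
\end{mthm}

\subsection{Garside flag complexes}

Let $X$ be a simply connected flag complex with finite, ordered simplices. For vertices, write $x\leq y$ if $x=y$ or if there is an edge ordered from $x$ to $y$. This relation need not be transitive. Let $\varphi$ be an order-preserving automorphism of $X$. The pair $(X,\varphi)$ is a \emph{Garside flag complex} if:
\begin{itemize}
\item for every simplex $\tau$, the set $\tau\cup\{\varphi(\min\tau)\}$ is a simplex, with largest vertex $\varphi(\min\tau)$;
\item for every vertex $x$, we have $x<\varphi x$, and $[x,\varphi x]$ is a lattice with chains of bounded length.
\end{itemize}
(The words ``with largest vertex'' are implicit in \cite{Hae}, where they are used to arrange simplices in columns.) The vertices of the quotient $X/\varphi$ are the $\varphi$-orbits. Its simplices, with their cyclic orders, are the images of the simplices $v_0<\dots<v_n$ such that $v_n<\varphi v_0$.

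\begin{mthm}\label{thm:C}
If $(X,\varphi)$ is a Garside flag complex, then $X$ is CUB and injective for the standard $\ell^\infty$ metric, and $X/\varphi$ is CUB for the standard polyhedral metric.
\end{mthm}

\section{Bicombings on retracts}\label{sec:retracts}

Let $I$ be a set. For $x\in\ell^\infty(I)$, let $\nu(x)$ be the number of values of the function $x:I\to\R$.

\begin{thm}\label{thm:retract}
Let $K\subset\ell^\infty(I)$ be closed and convex, and let $r:K\to E$ be a $1$-Lipschitz retraction onto a subset $E\subset K$. Assume that $\nu$ is finite and locally bounded on $E$. Then $E$ has a convex bicombing $\sigma$, and every $\sigma$-convex subset of $E$ is CUB. In particular, $E$ and its balls are CUB.
\end{thm}

Let $\D_k=2^{-k}\Z\cap[0,1]$. Following \cite{DL}, a map $\alpha$ from $[0,1]$ or $\D_k$ to a metric space $Y$ is \emph{straight} if $t\mapsto d(\alpha(t),z)$ is convex for every $z\in Y$. Taking $z=\alpha(s)$ and then $z=\alpha(1)$ gives, for $s<t$,
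\[ d(\alpha(s),\alpha(t))\leq\frac{t-s}{1-s}\,d(\alpha(s),\alpha(1))\leq(t-s)\,d(\alpha(0),\alpha(1)). \]
So straight maps are constant speed geodesics. The paths of a convex bicombing are straight.

\begin{lem}\label{lem:key}
Given an integer $N$ and $D,\eps>0$, the following holds for all large enough $k$. Let $Y\subset\ell^\infty(I)$, and let $\alpha,\beta:\D_k\to Y$ be straight maps with the same endpoints, at distance at most $D$ from each other. If $\nu\leq N$ on both images, then $d(\alpha(t),\beta(t))\leq\eps$ for all $t\in\D_k$.
\end{lem}

\begin{proof}
Choose $2N^2+1$ negative powers $h$ of $2$, all at most $\eps/4D$, and so far apart that the intervals $[\eps h^2,4Dh]$ are pairwise disjoint. Let $k$ be so large that they all lie in $\D_k$.

Put $\rho(t)=d(\alpha(t),\beta(t))$, and suppose that $\max\rho>\eps$. Let $t\in\D_k$ maximize $\rho(t)-\eps t(1-t)$. Then $\eps/2<\rho(t)\leq2D\min(t,1-t)$, so $t\pm h\in\D_k$ for each of the chosen $h$. Fix one of them. Maximality gives
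\begin{equation}\label{eq:concave}
\tfrac12\bigl(\rho(t+h)+\rho(t-h)\bigr)\leq\rho(t)-\eps h^2 .
\end{equation}
Write $\alpha_0=\alpha(t)$ and $\alpha_\pm=\alpha(t\pm h)$, and likewise for $\beta$. Since $\alpha_+-\beta_-$ takes finitely many values, there is a signed coordinate $\xi:x\mapsto\pm x(i)$ with $\xi(\alpha_+-\beta_-)=d(\alpha_+,\beta_-)$. Set
\[ e=\rho(t)-\xi(\alpha_0-\beta_0). \]
Both maps are $D$-Lipschitz, so $\xi(\alpha_0-\beta_0)\geq d(\alpha_+,\beta_-)-2Dh\geq\rho(t)-4Dh$. Hence $e\leq4Dh$. On the other hand, the linearity of $\xi$, straightness and \eqref{eq:concave} give
\begin{align*}
d(\alpha_+,\beta_-)+\rho(t)-e
&=\xi(\alpha_+-\beta_0)+\xi(\alpha_0-\beta_-)\\
&\leq d(\alpha_+,\beta_0)+d(\alpha_0,\beta_-)\\
&\leq\tfrac12\bigl(\rho(t+h)+d(\alpha_+,\beta_-)\bigr)+\tfrac12\bigl(d(\alpha_+,\beta_-)+\rho(t-h)\bigr)\\
&\leq d(\alpha_+,\beta_-)+\rho(t)-\eps h^2 .
\end{align*}
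Hence $e\geq\eps h^2$.

Thus each of our $2N^2+1$ disjoint intervals contains a number of the form $\rho(t)\pm(\alpha_0-\beta_0)(i)$. But there are at most $2N^2$ such numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
The space $E$ is complete, being the fixed set of $r$, and it is connected, being the image of $K$.

\medskip

\emph{Uniqueness.} Let $Y\subset E$. Two straight paths $[0,1]\to Y$ with the same endpoints coincide: indeed $\nu$ is bounded on their compact images, and Lemma~\ref{lem:key} applies to their restrictions to $\D_k$.

\medskip

\emph{Discrete geodesics.} Fix $x,y\in E$ and $n=2^k$, and put $w_j=j(n-j)$. Consider the sequences $x=x_0,x_1,\dots,x_n=y$ in $E$, with the complete metric $\max_{0<j<n}d(x_j,x_j')/w_j$. Replace simultaneously each interior term $x_j$ by $r\bigl(\frac12(x_{j-1}+x_{j+1})\bigr)$. This operation is a contraction, because $\frac12(w_{j-1}+w_{j+1})=w_j-1$. Regard its fixed point as a map $\sigma^k_{xy}:\D_k\to E$.

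Two such fixed points, with arbitrary endpoints, satisfy
\[ d(x_j,x'_j)\leq\tfrac12\bigl(d(x_{j-1},x'_{j-1})+d(x_{j+1},x'_{j+1})\bigr). \]
In other words,
\begin{equation}\label{eq:discrete}
t\mapsto d\bigl(\sigma^k_{xy}(t),\sigma^k_{x'y'}(t)\bigr)\quad\text{is convex on }\D_k.
\end{equation}
Since $\sigma^k_{zz}$ is constant, every $\sigma^k_{xy}$ is straight.

\medskip

\emph{Convergence.} Suppose that $\nu$ is bounded on the images of the $\sigma^k_{xy}$, uniformly for large $k$. Apply Lemma~\ref{lem:key} to $\sigma^k_{xy}$ and to the restriction of $\sigma^l_{xy}$ to $\D_k$, for $l\geq k$. It shows that $\sigma^k_{xy}(t)$ converges for every dyadic $t$. This settles the case where $\nu$ is bounded on $E$, which is all that Theorems~\ref{thm:A} and~\ref{thm:B} need.

In general, fix $x$, and let $G$ be the set of all $y$ for which this convergence holds. It contains $x$. By \eqref{eq:discrete} we have $d(\sigma^k_{xy}(t),\sigma^k_{xy'}(t))\leq d(y,y')$, so $G$ is closed. If $y\in G$, the maps $\sigma^k_{xy}$ are uniformly Lipschitz, so they converge uniformly to a path. By compactness, $\nu$ is bounded on the $2\delta$-neighbourhood of this path for some $\delta>0$. If $d(y,y')<\delta$, this neighbourhood contains $\sigma^k_{xy'}$ for large $k$, so $y'\in G$. Hence $G$ is open, and $G=E$.

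\medskip

\emph{Conclusion.} The limits extend to paths $\sigma_{xy}:[0,1]\to E$. By \eqref{eq:discrete}, they satisfy the convexity axiom, and in particular they are straight. Reversals and subpaths of straight paths are straight, so uniqueness shows that $\sigma$ is reversible and consistent.

If $Y$ is $\sigma$-convex, then $\sigma$ restricts to a convex bicombing on $Y$. Any convex bicombing on $Y$ consists of straight paths in $Y$, so it equals this restriction. The same holds for the balls of $Y$, which are $\sigma$-convex too.
\end{proof}

\section{Cones over posets}\label{sec:cones}

Throughout this section, $P$ is a poset with a minimum $0$ and with chains of bounded length, and $P^*=P\setminus\{0\}$.

\subsection{Filtrations and coordinates}

The \emph{cone} $C(P)$ is the set of formal sums $p=\lambda_1a_1+\dots+\lambda_na_n$, where $a_1<\dots<a_n$ is a chain in $P^*$ and $\lambda_i\geq0$. Each chain gives a cell, with coordinates $u_i=\lambda_i+\dots+\lambda_n$. The two norms of Section~\ref{sec:norms} define two length metrics $d_C$ and $d_A$ on $C(P)$.

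With $u_{n+1}=0$, we associate to $p$ the \emph{filtration}
\[ p(s)=a_i\quad\text{for }u_{i+1}\leq s<u_i,\qquad p(s)=0\quad\text{for }s\geq u_1 . \]
This identifies $C(P)$ with the set of non-increasing, right-continuous step functions $[0,\infty)\to P$ which are eventually $0$.

If $U\subset P^*$ is upward closed, let $f_U(p)$ be the total weight of $p$ on $U$. Thus
\[ p(s)\in U\iff s<f_U(p). \]
On each cell, $f_U$ is either a coordinate $u_i$ or zero. Therefore
\begin{equation}\label{eq:lip}
f_U\text{ is $1$-Lipschitz for }d_C,\qquad f_U-f_V\text{ is $1$-Lipschitz for }d_A.
\end{equation}
For $a\in P^*$, we use the sets $\{b\mid b\geq a\}$, $\{b\mid b\not\leq a\}$ and $\{b\mid b\perp a\}$, and we write $f_{\geq a}$, $f_{\not\leq a}$ and $f_{\perp a}$ for the corresponding functions. Define $F_p:P^*\to\R$ by
\[ F_p(a)=f_{\geq a}(p)-f_{\perp a}(p). \]
No chain contains both an element above $a$ and an element incompatible with $a$. So on each cell one of the two terms vanishes identically, and $F_p(a)$ is $0$ or $\pm u_i$. It follows that
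\begin{equation}\label{eq:F}
\|F_p-F_q\|_\infty\leq d_C(p,q),\qquad\text{and $\nu(F_p)$ is bounded independently of $p$.}
\end{equation}

Finally, let
\[ K_P=\{g\in\ell^\infty(P^*)\mid g(a)+g(b)\leq0\text{ whenever }a\perp b\}. \]
This set is closed and convex. It contains every $F_p$: if $a\perp b$ and $F_p(a)>0$, then $f_{\perp b}(p)\geq f_{\geq a}(p)>0$, so $F_p(b)\leq-F_p(a)$.

\subsection{Type C}

\begin{pro}\label{pro:C}
Assume that $P$ has no bowtie and is flag. Then
\[ r(g)(s)=\bigvee\{a\in P^*\mid g(a)>s\},\qquad s\geq0, \]
defines a $1$-Lipschitz map $r:K_P\to(C(P),d_C)$ such that $r(F_p)=p$. Consequently, $F$ is an isometry from $(C(P),d_C)$ onto a retract as in Theorem~\ref{thm:retract}. Moreover, $(C(P),d_C)$ is injective.
\end{pro}

\begin{proof}
For $g\in K_P$ and $s\geq0$, the elements of $\{g>s\}$ are pairwise compatible, so their join exists by Lemma~\ref{lem:joins}. The empty join is $0$. Since the join is that of a finite subset, $r(g)$ is right-continuous, and it is a filtration. We have $r(F_p)=p$ because $\{F_p>s\}=\{a\in P^*\mid a\leq p(s)\}$.

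\medskip

Let $g,g'\in K_P$, and put $D=\|g-g'\|_\infty$, $p=r(g)$ and $q=r(g')$. For $t\in[0,D]$, set
\begin{equation}\label{eq:path}
z_t(s)=p(s+t)\vee q(s+D-t).
\end{equation}
This join exists. Indeed, if $g(a)>s+t$ and $g'(b)>s+D-t$, then $g(a)+g(b)>0$, so $a$ and $b$ are compatible and Lemma~\ref{lem:joins} applies. We have $z_0=p$ because $\{g'>s+D\}\subset\{g>s\}$, and likewise $z_D=q$.

The filtration $z_t$ can jump only at the numbers $u_i(p)-t$ and $u_j(q)-D+t$. Cut $[0,D]$ at the finitely many times when a number of the first kind meets one of the second kind, or when one of them passes through $0$. Between consecutive cuts, $z_t$ takes a fixed list of values, and each of its coordinates is one of these numbers. So $t\mapsto z_t$ is a string of speed at most $1$, and $d_C(p,q)\leq D$.

Thus $r$ is $1$-Lipschitz. Together with \eqref{eq:F}, this shows that $F$ is isometric, and $g\mapsto F_{r(g)}$ is the required retraction. In particular, $C(P)$ is geodesic.

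\medskip

Now consider pairwise intersecting closed balls $B(p_j,\rho_j)$, and let $g=\sup_j(F_{p_j}-\rho_j)$. Since $F_{p_j}-\rho_j\leq F_{p_k}+\rho_k$ for all $j,k$, we have $\|g-F_{p_k}\|_\infty\leq\rho_k$. The same inequality gives, for $a\perp b$,
\[ (F_{p_j}(a)-\rho_j)+(F_{p_k}(b)-\rho_k)\leq F_{p_k}(a)+F_{p_k}(b)\leq0 . \]
So $g\in K_P$, and $r(g)$ lies in all the balls.
\end{proof}

\subsection{Type A}

For any set $I$, the quotient $\ell^\infty(I)/\R$ by the constants is a Banach space for the norm $\osc$. The map $[g]\mapsto(g(a)-g(b))_{a,b}$ identifies it with a closed subspace of $\ell^\infty(I\times I)$, and sends the class of a function with $N$ values to a function with at most $N^2$ values.

\begin{pro}\label{pro:A}
If $P$ is a meet-semilattice, then $(C(P),d_A)$ is isometric to a retract as in Theorem~\ref{thm:retract}.
\end{pro}

\begin{proof}
Let $L=P\cup\{\top\}$, where $\top$ is a new maximum. Then $L$ has no bowtie, and all its elements are compatible. So $K_L=\ell^\infty(L^*)$, and we may use the maps $F$ and $r$ of Proposition~\ref{pro:C} for $L$. Here $F_p\geq0$. By \eqref{eq:lip}, the map $p\mapsto[F_p]$ is $1$-Lipschitz from $(C(P),d_A)$ to $\ell^\infty(L^*)/\R$. It is enough to find a $1$-Lipschitz left inverse.

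Let $\pi:C(L)\to C(P)$ delete the multiple of $\top$. On the cell of $a_1<\dots<a_n<\top$, it is given by $(u_1,\dots,u_{n+1})\mapsto(u_1-u_{n+1},\dots,u_n-u_{n+1})$. So it is $2$-Lipschitz from $d_C$ to $d_A$. If $g\geq0$ and $c\geq0$ is a constant, then $r(g+c)=r(g)+c\top$. We can therefore define $\bar r[g]=\pi(r(g))$, using any nonnegative representative $g$. Clearly $\bar r[F_p]=p$ for $p\in C(P)$.

Any two classes have nonnegative representatives with $\|g-g'\|_\infty=\frac12\osc(g-g')$. Hence $d_A(\bar r[g],\bar r[g'])\leq\osc(g-g')$.
\end{proof}

\section{Proof of the link conditions}\label{sec:proof}

Let $X$ be as in Theorem~\ref{thm:A} or~\ref{thm:B}, and let $x$ be a vertex. In type A, let $T_x=(C(\St(x)),d_A)$. In type C, let $P^+=\{y\in\St(x)\mid y\geq x\}$, and let $P^-$ be the opposite of the poset $\{y\in\St(x)\mid y\leq x\}$. Then let $T_x$ be the $\ell^\infty$ product of $(C(P^+),d_C)$ and $(C(P^-),d_C)$.

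\begin{lem}\label{lem:star}
Let $p\in X$ satisfy $\lambda_x(p)>0$. Then all small closed balls centred at $p$ are isometric to closed balls in $T_x$. For $p=x$, these balls are centred at the apex $0$.
\end{lem}

\begin{proof}
Deleting the term $\lambda_xx$ identifies $O=\{\lambda_x>0\}\subset X$ with the set of points of $T_x$ of total weight less than $1$. This preserves the norm on each cell. In type A this is the definition, with $v_0=x$. In type C, the coordinates of the point corresponding to $(p^+,p^-)$ are the numbers $u_i(p^+)$ and $1-u_j(p^-)$, and the product metric is the length metric of the product cells.

The function $\lambda_x$ on $X$ and the total weight on $T_x$ are $2$-Lipschitz. So if $8\eps<\lambda_x(p)$, no string of length at most $3\eps$ starting in $B(p,\eps)$ leaves $O$, in either space. The two metrics on this ball are therefore computed by the same strings.
\end{proof}

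In type C, condition (1) at $x$ is equivalent to the following:
\begin{equation}\label{eq:pm}
P^+\text{ and }P^-\text{ have no bowtie and are flag.}
\end{equation}
Indeed, $x$ is comparable with all of $\St(x)$, so every bowtie lies on one side of $x$. Also, the existence of a common upper bound is unaffected if each element $a$ is replaced by $\max(a,x)$, and dually for lower bounds.

\subsection{The link conditions are sufficient}

Assume (1). In type A, Proposition~\ref{pro:A} and Theorem~\ref{thm:retract} show that the balls of $T_x$ are CUB.

In type C, Proposition~\ref{pro:C} shows that $T_x$ is injective, and that it is isometric to a $1$-Lipschitz retract of $K_{P^+}\times K_{P^-}$ on which $\nu$ is bounded. So its closed balls are injective, and they are CUB by Theorem~\ref{thm:retract}.

Every point of $X$ gives positive weight to some vertex. By Lemma~\ref{lem:star}, $X$ is locally CUB, and in type C it is locally injective. Each of these properties implies the last condition in Theorems~\ref{thm:A} and~\ref{thm:B}, as noted in Section~\ref{sec:cub}. \qed

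\subsection{The link conditions are necessary}

Assume that a neighbourhood of $x$ has means. Taking $w=x$ in the definition, we see that small closed balls centred at $x$ have means. By Lemma~\ref{lem:star} and a dilation, so does the ball $B(0,2)$ of $T_x$. In type C, projecting to a factor shows that the same is true in $C(P^+)$ and in $C(P^-)$. All the points used below lie in $B(0,2)$.

\medskip

\emph{Type A.} Suppose that $a,a'<b,b'$ is a bowtie in $\St(x)$, and let $z$ be a mean of $a$ and $a'$. Fix $\alpha\in\{a,a'\}$ and $\beta\in\{b,b'\}$, and test against the point $w=\alpha+\beta$. In the cell of $\alpha<\beta$, the points $\alpha$, $\beta$ and $w$ have coordinates $(1,0)$, $(1,1)$ and $(2,1)$. So $w$ is within distance $1$ of $\alpha$ and of $\beta$. The other element of $\{a,a'\}$ is within distance $1$ of $\beta$, hence within distance $2$ of $w$. Therefore $d_A(z,w)\leq\frac32$.

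The function $f_{\geq\alpha}-f_{\not\leq\beta}$ equals $2$ at $w$, and it is $1$-Lipschitz by \eqref{eq:lip}. So $f_{\geq\alpha}(z)>f_{\not\leq\beta}(z)$ for all four choices of $\alpha$ and $\beta$. With $s=\max(f_{\not\leq b}(z),f_{\not\leq b'}(z))$, we obtain $a,a'\leq z(s)\leq b,b'$, a contradiction. By Lemma~\ref{lem:joins}, $\St(x)$ is a meet-semilattice. This proves Theorem~\ref{thm:A}. \qed

\medskip

\emph{Type C.} We prove \eqref{eq:pm}. Let $P$ be $P^+$ or $P^-$, and let $d=d_C$. For $a,b\in P^*$ and $z\in C(P)$, we have the following.
\begin{enumerate}
\item[(i)] Always $d(a,b)\leq2$. If $a,b\leq e$, then $d(a,b)\leq1$, since both are within $\frac12$ of $\frac12e$.
\item[(ii)] If $d(z,a)\leq1$, then every $z(s)$ is compatible with $a$, since $F_z(a)\geq0$ by \eqref{eq:F}.
\item[(iii)] If $d(z,a)\leq\frac12$, then $z(0)\geq a\geq z(\frac12)$, since $f_{\geq a}(z)\geq\frac12\geq f_{\not\leq a}(z)$ by \eqref{eq:lip}.
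\end{enumerate}

Let $a,b,c\in P^*$ be pairwise compatible, and let $z$ be a mean of $a$ and $b$. By (i), $z$ is within $\frac12$ of $a$ and $b$, and within $1$ of $c$. So $z(0)$ lies above $a$ and $b$, and is compatible with $c$. Hence $P$ is flag.

Now let $a,a'\leq b,b'$ in $P^*$. Let $z$ be a mean of $b$ and $b'$, and put $c=z(\frac12)$. The point $2a$ is within $1$ of $b$ and $b'$, hence within $1$ of $z$. So $f_{\geq a}(z)\geq1$ and $c\geq a$. Likewise $c\geq a'$. If $b$ and $b'$ are compatible, then (i) and (iii) give $c\leq b,b'$, so there is no bowtie with compatible upper elements.

In general, (i) and (ii) show that $c$ is compatible with $b$ and with $b'$. The previous case gives $c_1$ with $a,a'\leq c_1\leq b,c$. As $c_1$ is compatible with $b'$, the same case gives $c_2$ with $a,a'\leq c_2\leq c_1,b'$. Then $c_2\leq b,b'$. So $P$ has no bowtie, which proves Theorem~\ref{thm:B}. \qed

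\section{Garside flag complexes}\label{sec:garside}

Let $(X,\varphi)$ be a Garside flag complex with vertex set $\Lambda$. We first pass from the local lattices to a global one, and then repeat the construction of Section~\ref{sec:cones}.

The first axiom gives $x\leq y\Rightarrow y\leq\varphi x$. Applying this to the pair $y\leq\varphi x$ gives the converse, so
\[ x\leq y\iff y\leq\varphi x . \]
Hence the lattice $S_x=[x,\varphi x]$ equals $\{y\mid x\leq y\}$. Let $\preceq$ be the transitive closure of $\leq$. Every neighbour $y$ of $x$ satisfies $y\preceq\varphi x$. Since $X$ is connected, any two vertices satisfy $y\preceq\varphi^kx$ for large $k$.

\subsection{The global lattice}

\begin{lem}\label{lem:garside}
The pair $(\Lambda,\preceq)$ is a lattice, and $x\leq y$ if and only if $x\preceq y\preceq\varphi x$. Every nonempty subset with an upper bound has a join, which is the join of a finite subset.
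\end{lem}

\begin{proof}
A \emph{sequence over} $v\in\Lambda$ is a sequence of vertices $a=(a_k)_{k\in\Z}$ with $a_k\leq a_{k+1}$ for all $k$, and $a_k=\varphi^kv$ for $k\ll0$. It is \emph{normal} if $a_{k+1}\wedge\varphi a_{k-1}=a_k$ in $S_{a_k}$ for all $k$. Write $a\sqsubseteq b$ if $a_k\leq b_k\leq a_{k+1}$ for all $k$. In that case $b\sqsubseteq a^+$, where $a^+_k=a_{k+1}$ is the shift. If $a$ is normal and $a\sqsubseteq b$, then
\begin{equation}\label{eq:domino}
a_{k+1}=b_{k+1}\wedge\varphi a_k\quad\text{in }S_{b_k}.
\end{equation}
Indeed, this meet $c$ lies in $S_{a_{k+1}}$, where it satisfies $c\leq b_{k+1}\leq a_{k+2}$ and $c\leq\varphi a_k$.

\medskip

Let $a$ be normal over $v$, and let $v\leq w$. We claim that there is exactly one normal sequence $b=\theta_{vw}(a)$ over $w$ with $a\sqsubseteq b$. By \eqref{eq:domino} applied to $b\sqsubseteq a^+$, it must satisfy
\begin{equation}\label{eq:rec}
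b_k=a_{k+1}\wedge\varphi b_{k-1}\quad\text{in }S_{a_k}.
\end{equation}
Conversely, this recursion, started from $b_k=\varphi^kw$ for $k\ll0$, defines a sequence over $w$ with $a\sqsubseteq b$. Let $c=b_{k+1}\wedge\varphi b_{k-1}$ in $S_{b_k}$. In that lattice $c\leq\varphi b_{k-1}\leq\varphi a_k$, so $c\in S_{a_k}$, and $c\leq a_{k+1}$ by \eqref{eq:domino}. Then \eqref{eq:rec} gives $c\leq b_k$, so $b$ is normal.

Suppose that $v\leq w\leq x$ and $v\leq x$, and let $b=\theta_{vw}(a)$ and $b'=\theta_{vx}(a)$. Induction using \eqref{eq:rec} gives $b_k\leq b'_k$, and in $S_{b_k}$ we have $b'_k\leq a_{k+1}\leq b_{k+1}$. So $b\sqsubseteq b'$, which means that $\theta_{wx}\theta_{vw}=\theta_{vx}$. The map $\theta_{v,\varphi v}$ is the shift, which is bijective. The triples $(v,w,\varphi v)$ and $(w,\varphi v,\varphi w)$ then show that $\theta_{w,\varphi v}$ and $\theta_{vw}$ are bijective.

\medskip

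Normal sequences thus form a local system on the simply connected complex $X$. So, given $o\in\Lambda$, there are normal sequences $a(v)$ over all $v\in\Lambda$, such that $a(o)_k=\varphi^{\min(k,0)}o$ and $a(v)\sqsubseteq a(w)$ whenever $v\leq w$. Put $m(v)=a(v)_0$. The map $m$ preserves $\leq$, and $m(v)\preceq v$ because $a(v)_{k+1}\leq\varphi a(v)_k$. Moreover:
\begin{itemize}
\item If $o\preceq v$, then $a(v)_k=o$ for $k\geq0$. This passes from $v$ to any $w\geq v$, by the definition of $\sqsubseteq$.
\item If $v\preceq o$, then $a(v)_k=\varphi^kv$ for $k\leq0$. This passes from $w$ to any $v\leq w$, because \eqref{eq:rec} for $a(\varphi^{-1}w)\sqsubseteq a(v)$ then reads $a(v)_k=\varphi a(v)_{k-1}$ for $k\leq0$.
\end{itemize}
Hence $o\preceq v\preceq o$ implies $o=m(v)=v$, so $\preceq$ is a partial order. For large $k$ we have $m(v)\preceq m(\varphi^ko)=o$, and $c\preceq o,v$ implies $c=m(c)\preceq m(v)$. So $m(v)$ is the meet of $o$ and $v$. Joins are obtained by reversing the order and inverting $\varphi$. If $x\preceq o\preceq\varphi x$, then $x=m(x)\leq m(\varphi x)=o$.

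\medskip

For the last assertion, it suffices to show that an increasing sequence with $x\preceq y_n\preceq\varphi^kx$ stabilizes. For $k=1$ this is the second axiom. For $k>1$, the sequence $y_n\wedge\varphi x$ stabilizes at some $z$. From then on $z\preceq y_n\preceq\varphi^{k-1}y_n\wedge\varphi^kx=\varphi^{k-1}z$, and we conclude by induction on $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $p$ be a point of a simplex $v_0<\dots<v_n$, and put $u_0=1$ and $u_{n+1}=0$. Define $p(s)=v_i$ for $u_{i+1}\leq s<u_i$, and extend this to $\R$ by $p(s-1)=\varphi p(s)$. By Lemma~\ref{lem:garside}, this identifies $X$ with the set of non-increasing, right-continuous step functions $\R\to\Lambda$ satisfying this periodicity. For $a\in\Lambda$, set
\[ F_p(a)=\sup\{s\mid a\preceq p(s)\},\qquad\text{so that}\quad a\preceq p(s)\iff s<F_p(a). \]
On each simplex, $F_p(a)$ is one of $u_0,\dots,u_n$ plus a fixed integer. Hence $\|F_p-F_q\|_\infty\leq d(p,q)$. Fix a vertex $o$, and let
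\[ K=\{g:\Lambda\to\R\mid g\circ\varphi=g-1,\ \ g-F_o\text{ is bounded}\}. \]
Subtracting $F_o$ identifies $K$ with a closed subspace of $\ell^\infty(\Lambda)$.

For $g\in K$, the set $\{g>s\}$ is nonempty, and it is bounded above by $o(s-c)$ if $g\leq F_o+c$. So $r(g)(s)=\bigvee\{g>s\}$ defines a point $r(g)\in X$, and $r(F_p)=p$. Formula \eqref{eq:path} again gives a string of length at most $\|g-g'\|_\infty$ from $r(g)$ to $r(g')$. The only change is that the jumps are now counted modulo $1$, and that we also cut when one of them crosses an integer. So $X$ is isometric to a $1$-Lipschitz retract of $K$. It is injective, since pairwise intersecting balls $B(p_j,\rho_j)$ all contain $r(\sup_j(F_{p_j}-\rho_j))$.

\medskip

Let $\pi:X\to X/\varphi$ be the simplicial projection. The weight of an orbit in $\pi(p)$ is the length of time that $p$ spends at any one of its elements. So the fibres of $\pi$ are the orbits of the translations $p\mapsto p(\cdot-c)$, which correspond to $F_p\mapsto F_p+c$. Also $r(g+c)=r(g)(\cdot-c)$. Hence $F$ and $r$ induce maps $X/\varphi\to K/\R\to X/\varphi$ whose composition is the identity.

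The first map is $1$-Lipschitz for the norm $\osc$, by the description of $F$ on a simplex. The projection $\pi$ is $2$-Lipschitz: on a simplex $v_0<\dots<v_n$ it preserves coordinates if $v_n\neq\varphi v_0$, and it is given by $u_i\mapsto u_i-u_n$ otherwise. As in Proposition~\ref{pro:A}, the second map is therefore $1$-Lipschitz. So $X/\varphi$ is isometric to a $1$-Lipschitz retract of $K/\R\subset\ell^\infty(\Lambda\times\Lambda)$.

\medskip

It remains to count values. If $p$ visits $n$ orbits of $\varphi$, then $F_p-F_o$ takes its values in $n$ classes modulo $\Z$. So it takes at most $n(\osc(F_p-F_o)+1)$ values. If $p$ visits $v$, then so do all points close to $p$, whether in $X$ or in $X/\varphi$. For these points, $n$ is at most the largest cardinality of a chain in $S_v$. Hence $\nu$ is locally bounded on both retracts, and Theorem~\ref{thm:retract} shows that $X$ and $X/\varphi$ are CUB. \qed

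\end{document}
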